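\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{LBconj}{Galkin's Lower Bound Conjecture}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Short Disproof of Galkin's Lower Bound Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Hu, Ke, Li and Su that the toric Fano manifolds $\bP_{\bP^n}(\cO\oplus\cO(3))$ violate Galkin's lower bound conjecture for large $n$. Their assumption $3\nmid n+1$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold and let $\star$ be its small quantum product. Setting all quantum variables $\mathbf q$ equal to $1$ gives an operator on the even cohomology with complex coefficients,
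$$\hat c_1: H^{\rm ev}(X)\longrightarrow H^{\rm ev}(X),\qquad \alpha\mapsto (c_1(X)\star\alpha)|_{\mathbf q=\mathbf 1}.$$
Its spectral radius
$$\rho:=\max\{|\lambda| : \lambda\in\operatorname{Spec}(\hat c_1)\}$$
is the subject of Conjecture $\cO$ of Galkin, Golyshev and Iritani \cite{GGI}, and of the following conjecture from \cite{Gal}.

\begin{LBconj}
Every Fano manifold $X$ satisfies $\rho\geq\dim X+1$, and equality characterizes the projective spaces.
\end{LBconj}

\noindent The bound holds for Grassmannians \cite{ESSSW} and for Fano complete intersections in projective space \cite{Ke}, among others. Hu, Ke, Li and Su \cite[Theorem 1.1]{HKLSu} showed that it fails in general, by proving the next statement under the extra assumption $3\nmid n+1$. The purpose of this paper is to give a simpler proof, which works without that assumption.

\begin{thm}\label{mainthm}
Let $X=\bP_{\bP^n}(\cO\oplus\cO(3))$. For all sufficiently large $n$, we have $\rho<\dim X+1=n+2$.
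\end{thm}

\noindent A quantitative form is proved in \textbf{Theorem \ref{mainthm2}}. Like \cite{HKLSu}, we start from the standard description \cite{Auroux,OsTy} of the eigenvalues of $\hat c_1$ as the critical values of the Hori--Vafa superpotential \cite{HoVa}, and we use the same reduction of the critical point equations to two variables $x,y$. The proof in \cite{HKLSu}, which follows an approach of \cite{GHIKLS} and is the only earlier proof we know, then parametrizes the critical points by the roots of a trinomial. It places the roots in two annuli by Rouch\'e's theorem, and treats each annulus by the maximum modulus principle and further estimates.

We replace these steps by one identity. It shows that, up to a bounded error, the squared modulus of a critical value depends only on $n$ and $|y|$. The theorem then follows, for all critical points at once, from the calculus inequality $9\log u-2(u-u^{-1})<\frac{11}{2}$ for $u\geq\frac1{11}$. Bounding critical values by a function of the modulus of one coordinate is an idea already used by Yang \cite{Yang} for blow-ups of projective spaces. There the triangle inequality suffices, whereas here we compute the cross term exactly.

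As a supplement, not needed for Theorem \ref{mainthm}, Proposition \ref{explicit} shows that the conclusion holds for every $n\geq16$.

\section{The spectral radius for $\bP_{\bP^n}(\cO\oplus\cO(3))$}

In this section we bound the critical values of the mirror of $X=\bP_{\bP^n}(\cO\oplus\cO(3))$. Throughout, we write $m:=n+1=\dim X$ and assume $m\geq6$. The inequality to be proved is $\rho<m+1$.

\subsection{The mirror superpotential of $X$}
The manifold $X$ is toric, and it is Fano since $n\geq3$. In terms of the standard basis $e_1,\ldots,e_{n+1}$ of $\mathbb Z^{n+1}$, the rays of its fan have the primitive generators
$$e_1,\ \ldots,\ e_n,\quad 3e_{n+1}-(e_1+\cdots+e_n),\quad e_{n+1},\quad -e_{n+1}$$
(see \cite[\S7.3]{CLS}). The superpotential of a toric Fano manifold is the sum of the monomials whose exponents are the primitive ray generators. For $X$ it is
$$f=x_1+\cdots+x_n+\frac{y^3}{x_1\cdots x_n}+y+\frac1y,\qquad (x_1,\ldots,x_n,y)\in(\bC^\times)^{n+1}.$$
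The following general fact is all that we use about quantum cohomology.

\begin{prop}[{\cite[Corollary G]{OsTy}}]\label{eigncrit}
For a toric Fano manifold, the set of eigenvalues of $\hat c_1$ equals the set of critical values of the superpotential.
\end{prop}

Put $x:=y^3/(x_1\cdots x_n)$. Then $x_i\partial_{x_i}f=x_i-x$ and $y\partial_yf=3x+y-y^{-1}$. So for each eigenvalue $\lambda$ of $\hat c_1$ there are $x,y\in\bC^\times$ with
\begin{equation}\label{crit}
x^m=y^3,\qquad 3x=y^{-1}-y,\qquad \lambda=mx+y^{-1}+y.
\end{equation}

\subsection{Moduli of critical values of $f$}

\begin{lemma}\label{key}
Suppose that \eqref{crit} holds, and let $u:=|y|^2$. Then $\frac1{11}<u<121$, and
\begin{equation}\label{identity}
|\lambda|^2=m^2u^{3/m}-\frac{2m}{3}\,(u-u^{-1})+|y^{-1}+y|^2.
\end{equation}
\end{lemma}

\begin{proof}
The first two equations in \eqref{crit} give $|x|^2=u^{3/m}$ and
$$3\operatorname{Re}\big(\bar x\,(y^{-1}+y)\big)=\operatorname{Re}\big(\overline{(y^{-1}-y)}\,(y^{-1}+y)\big)=u^{-1}-u.$$
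Expanding $|mx+(y^{-1}+y)|^2$ now yields \eqref{identity}. Moreover,
$$u+u^{-1}-2=(|y|^{-1}-|y|)^2\leq|3x|^2=9u^{3/m}.$$
If $u\leq1$, this gives $u^{-1}<11$. If $u\geq1$, it gives $u<2+9\sqrt u\leq11\sqrt u$, because $m\geq6$.
\end{proof}

\begin{lemma}\label{calc}
The function $\varphi(u):=9\log u-2(u-u^{-1})$ is less than $\frac{11}2$ for all $u\geq\frac1{11}$.
\end{lemma}

\begin{proof}
Since $u\varphi'(u)=9-2(u+u^{-1})$, the only local maximum of $\varphi$ on $(0,\infty)$ is at $u_0=(9+\sqrt{65})/4<4.3<e^{3/2}$. Also $\varphi(u)\to-\infty$ as $u\to\infty$. It is therefore enough to note that
\[
\varphi(u_0)=9\log u_0-\sqrt{65}<\tfrac{27}{2}-8=\tfrac{11}2,\qquad
\varphi(\tfrac1{11})<22-9\log 11<4.\qedhere
\]
\end{proof}

\begin{thm}\label{mainthm2}
There is an absolute constant $C$ such that, for all $m\geq 6$,
$$\rho^2\leq m^2+\tfrac{11}{6}\,m+C.$$
In particular, $\rho<m+1=n+2$ as soon as $m\geq 6C$.
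\end{thm}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\hat c_1$, with $x,y$ as in \eqref{crit} and $u=|y|^2$. By Lemma \ref{key}, $u$ lies in the fixed interval $[\frac1{11},121]$. Hence
$$u^{3/m}=1+\frac{3\log u}{m}+O(m^{-2}),\qquad |y^{-1}+y|^2=O(1),$$
with constants independent of $m$ and $\lambda$. By \eqref{identity} and Lemma \ref{calc},
\[
|\lambda|^2=m^2+\frac m3\,\varphi(u)+O(1)\leq m^2+\frac{11}{6}\,m+O(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\subsection{An explicit range of $n$}
With a little more arithmetic, identity \eqref{identity} also gives an explicit threshold.

\begin{prop}\label{explicit}
We have $\rho<n+2$ for every $n\geq16$.
\end{prop}

\begin{proof}
Let $m\geq17$, let $x,y,\lambda$ satisfy \eqref{crit}, and put $r:=|y|$. We must show that $|\lambda|-m<1$. Bernoulli's inequality with exponent $17/m\leq1$ gives
$$m|x|-m=m(r^{3/m}-1)\leq E(r):=17(r^{3/17}-1).$$

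\smallskip
\noindent\textbf{Case I: $r\leq\frac12$.} Lemma \ref{key} gives $r>\frac14$, and the triangle inequality gives $|\lambda|-m\leq E(r)+r+r^{-1}$. The right side is convex in $\log r$. Since $2^{-3/17}<0.89$, it is less than $0.63$ at $r=\frac12$ and less than $0.72$ at $r=\frac14$. Thus $|\lambda|-m<1$.

\smallskip
\noindent\textbf{Case II: $\frac12<r\leq1$.} Here $|x|\leq1$, so $|\lambda|=|(m-3)x+2y^{-1}|<m+1$.

\smallskip
\noindent\textbf{Case III: $r>1$.} Put $A:=r+r^{-1}$ and $B:=r-r^{-1}$, so that $B\leq3|x|\leq A$ by \eqref{crit}. As $|x|>1$, we get $A>3$, hence $r>2$ and $B>\frac35A$. The parallelogram law gives $|y^{-1}+y|^2=A^2+B^2-9|x|^2$. With $u-u^{-1}=AB$, identity \eqref{identity} becomes
$$(m|x|-B)^2-|\lambda|^2=(A-3|x|)\Big(\frac{2m}{3}B-A-3|x|\Big).$$
Both factors are nonnegative, the second because $\frac{2m}{3}B>2A$. Since $m|x|\geq B$, it follows that $|\lambda|\leq m|x|-B$, and so
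$$|\lambda|-m\leq G(r):=E(r)-r+r^{-1}.$$

We have $G'(1)=1$, and $G(r)\to-\infty$ as $r\to\infty$. So $G$ attains its maximum over $[1,\infty)$ at a critical point $s>1$, where $s+s^{-1}=3s^{3/17}$. The function $t^{-3/17}(t+t^{-1})$ is increasing for $t\geq2$. It exceeds $3$ at $c:=3.442$, because $c+c^{-1}>3\cdot1.244$ and $c^3<40.8<1.244^{17}$. Hence $1<s<c$. The quadratic $7t^2-27t+10$ takes the negative values $-10$ at $t=1$ and $-0.002452$ at $t=c$, so it is negative at $t=s$. Therefore
\[
G(s)-1=\frac{17}{3}(s+s^{-1})-s+s^{-1}-18=\frac{2\,(7s^2-27s+10)}{3s}<0.\qedhere
\]
\end{proof}

\begin{remark}
The assumption $3\nmid n+1$ is used in \cite{HKLSu} to parametrize the curve $x^{n+1}=y^3$. We use this equation only through $|x|^{n+1}=|y|^3$, so it does not matter whether the curve is irreducible.
\end{remark}

\begin{remark}
The value $16$ is taken from the last remark of \cite{HKLSu}, which reports, on the basis of a computer calculation, that $n=16$ gives the first counterexample in this family. According to that calculation, which is neither used nor repeated here, the range in Proposition \ref{explicit} is optimal.
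\end{remark}

\end{document}
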